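\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}{Lemma}[theorem]
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\Lang}{\mathcal L}
\newcommand{\ZFC}{\textup{\textsc{zfc}}}
\newcommand{\CH}{\textup{\textsc{ch}}}
\newcommand{\gcode}[1]{\ulcorner #1\urcorner}
\newcommand{\set}[1]{\{\,#1\,\}}
\newcommand{\seq}[1]{\langle #1\rangle}

\begin{document}

\title[Infinite time computable completeness]{A short proof that infinite time computable completeness is independent of ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of the theorem of Hamkins, Miller, Seabold and Warner that the infinite time computable Completeness Theorem is independent of \ZFC. Under $V=L$, a decidable model is obtained by relabelling the union of an ordinary elementary chain. For the failure, a single Cohen real suffices.
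\end{abstract}

\maketitle

\section{Introduction}

In finite time computability, every consistent decidable theory has a decidable model. Hamkins, Miller, Seabold and Warner \cite{HMSW} asked whether this remains true for infinite time Turing machines, whose languages and models may be as large as the continuum. Their main result is that the answer is independent of \ZFC. If $V=L$, then a decidable model always exists, after a computable translation of the language \cite[Theorem 22]{HMSW}. But it is relatively consistent that some consistent decidable theory has neither a computable nor a decidable model, however the language is translated \cite[Theorem 23]{HMSW}. In this article we reprove both statements, as Theorems \ref{Theorem.L} and \ref{Theorem.Cohen}.

The only earlier proof known to us is the original one, which is also the one outlined in the survey \cite{CH13}. Its positive half develops $L$-codes, well presented languages and stratified enumerations of formulas, so that a machine can carry out a transfinite Henkin construction. We need none of these, because our machine does not construct the model. The model comes from the classical compactness theorem, and each element and symbol is then given a name from which a countable elementary piece of the model can be read off. The original negative half eliminates quantifiers in a theory of well order codes with a choice function, and applies the Mansfield--Solovay theorem in a universe where $\omega_1^L$ is countable and \CH\ fails. We use a theory that is decidable directly from its definition, together with one symmetry of Cohen forcing. The same theory shows that the translation in the positive half cannot be omitted (Corollary \ref{Corollary.Translation}).

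The ingredients have precedents. Attaching a certificate to each object is the idea behind the $L$-codes and escorts of \cite{HMSW}, which descend from the Lost Melody Theorem of \cite{HL}. Our Lemma \ref{Lemma.Names} is in substance a form of Kond\^o's uniformization theorem. We prove it directly with pointwise definable levels of $L$, a device familiar from the constructions of coanalytic sets in \cite{Mil} (see also \cite{Vid}). Structures built by $\Sigma_1$ recursion of length $\omega_1$ are studied in \cite{GK}. Ultrafilters were used to obstruct the completion of Borel theories by Hjorth and Nies \cite{HN}, and reversing the tail of a Cohen real is Feferman's argument against definable ultrafilters \cite{Fef}.

\subsection{Infinite time Turing machines}

Throughout, \emph{computable} and \emph{decidable} refer to the machines of \cite{HL}. They operate on the set $\R$ of infinite binary sequences, which we identify with subsets of $\N$. A machine can make $\omega$ many successive calls to a halting subroutine and record the answers, and it can decide any $\Pi^1_1$ set \cite[Corollary 2.3]{HL}. We use only two instances of the latter fact. Given a real coding a structure on a subset of $\N$, a machine can evaluate first order formulas in that structure, and it can decide whether a binary relation of the structure is well-founded.

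By $\Sigma_1$ and $\Delta_1$ we mean definability in the language of set theory, without parameters. Every decidable set is $\Delta_1$, since membership is witnessed by an accepting computation and nonmembership by a rejecting one.

\subsection{Basic definitions}

We follow \cite{HMSW}. A \emph{computable presentation} of a language assigns distinct reals $\gcode{s}$ to its symbols $s$, so that the set of these G\"odel codes is decidable and the kind and arity of $s$ are computable from $\gcode{s}$. Formulas are coded as finite sequences of symbols. (We suppress the fixed tags that keep different sorts of codes apart.) Another computable presentation of the same language is a \emph{translation}, and it is a \emph{computable translation} if the old code of each symbol is uniformly computable from the new one.

A theory is \emph{decidable} if the set of codes of its consequences is decidable. A structure $\M$ on a decidable set of reals is \emph{computable} if its relations, functions and constants can be evaluated uniformly from their codes and arguments. It is \emph{decidable} if the relation $\M\models\varphi[\vec a]$ can be decided from $\gcode{\varphi}$ and $\vec a$. These notions refer to a computable presentation of the language. For computable models this is part of the definition in \cite{HMSW}. For decidable theories and models it is automatic, since the symbols and their arities can be recognized by testing tautologies.

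\subsection{Coding with reals}

We use the following standard facts; see \cite[Chapter 13]{Jech}. The $\Sigma_1$ relations are closed under conjunction, disjunction, and existential and bounded quantification, and $\Sigma_1$ formulas are upward absolute from transitive sets. The maps $\alpha\mapsto L_\alpha$ and $x\mapsto\set{y\mid y<_Lx}$ are $\Sigma_1$, and every constructible real lies in $L_{\omega_1}$. There is a sentence $\theta$, implying extensionality, whose transitive set models are exactly the $L_\gamma$ for limit $\gamma>\omega$. Each of these models has a well order definable in it without parameters.

\begin{lemma}\label{Lemma.Names}
Assume $V=L$, and let $P$ be a $\Sigma_1$ binary relation on $\R$ with domain $X$. There is a bijection $x\mapsto x^*$ from $X$ onto a decidable set of reals, such that from $x^*$ one can uniformly compute both $x$ and a real $y$ with $P(x,y)$.
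\end{lemma}

\begin{proof}
Let $\psi$ be a $\Sigma_1$ formula defining $P$, and let $\chi(v)$ be $\theta\wedge\exists y\,\psi(v,y)$. For $x\in X$, take the least $\gamma$ with $x\in L_\gamma\models\chi(x)$, and put
$$x^*=\operatorname{Th}\seq{L_\gamma,\in,x}.$$
This is a set of sentences in the finite language $\{\in,\dot x\}$, and hence a real. Since $L_\gamma$ has a definable well order, the definable elements of $\seq{L_\gamma,\in,x}$ form an elementary substructure $H$. The transitive collapse of $H$ fixes $x$ and yields a model of $\chi(x)$ of height at most $\gamma$. By minimality, this model is $L_\gamma$. So $H\cong\seq{L_\gamma,\in,x}$.

We can recover $H$ from $t=x^*$ as follows. Take the formulas $\varphi(v)$ for which $t$ contains $\exists!v\,\varphi(v)$. Identify two of them when $t$ says that they define the same object, relate them when $t$ says that the first object belongs to the second, and interpret $\dot x$ by the formula $v=\dot x$. This recipe is arithmetic in $t$. Given any real $t$, therefore, a machine can check whether the recipe defines a structure $H_t$, and if so write it down. Let the machine accept $t$ just in case $H_t$ is defined and well-founded, has theory $t$, and satisfies
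$$\chi(\dot x)\ \wedge\ \text{``no transitive set containing $\dot x$ satisfies $\chi(\dot x)$.''}$$
Every $x^*$ is accepted. Conversely, if $t$ is accepted, then $H_t$ collapses to some $\seq{L_\gamma,\in,x}$. Here $x\in X$ by upward absoluteness, and $\gamma$ is least with $x\in L_\gamma\models\chi(x)$, so $t=x^*$. Thus $\set{x^*\mid x\in X}$ is decidable.

Finally, a machine can locate the natural numbers of $H_{x^*}$, and so copy out any real of that model. It copies out $x$, which shows that the map is one-to-one, and it searches the model for a $y$ satisfying $\psi(x,y)$ there. By upward absoluteness, $P(x,y)$ holds.
\end{proof}

\section{The infinite time computable completeness theorem in $L$}

\begin{theorem}\label{Theorem.L}
Assume $V=L$, and let $T$ be a consistent decidable theory in a language $\Lang$. Then $T$ has a decidable model in some computable translation of $\Lang$.
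\end{theorem}

Call a structure \emph{small} if its underlying set is a countable set of reals and its language is a countable part of $\Lang$. A real \emph{codes} a small structure by listing its elements and the G\"odel codes of its symbols, and giving the atomic diagram in terms of positions in these lists. Write $\mathcal A\preceq\mathcal B$ if the language of $\mathcal A$ is contained in that of $\mathcal B$, and $\mathcal A$ is an elementary substructure of the corresponding reduct of $\mathcal B$.

\begin{sublemma}\label{Lemma.Chain}
Under the hypotheses of the theorem, $T$ has a model $\M$ that is the union of a chain of small structures $\M_\alpha\preceq\M$, for $\alpha<\omega_1$, having codes $m_\alpha$ such that $C=\set{m_\alpha\mid\alpha<\omega_1}$ is $\Sigma_1$.
\end{sublemma}

\begin{proof}
Recursively, let $m_\alpha$ be the $L$-least code of a small structure $\M_\alpha$ such that
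\begin{enumerate}
\item $\M_\alpha$ satisfies every consequence of $T$ in its own language;
\item $\M_\beta\preceq\M_\alpha$ for every $\beta<\alpha$;
\item the language of $\M_\alpha$ includes every symbol whose G\"odel code is in $L_\alpha$.
\end{enumerate}
To see that there is such a structure, observe that $T$ is consistent with the union of the elementary diagrams of the earlier $\M_\beta$. Otherwise, since these diagrams form a chain, $T$ would refute a single statement $\varphi(\vec a)$ true in some $\M_\beta$. Then $T\vdash\forall\vec v\,\neg\varphi(\vec v)$, contrary to (1) for $\M_\beta$. Now take a model of $T$ and these diagrams, and restrict it to the countably many symbols required by (2) and (3). By the L\"owenheim--Skolem theorem, it has a countable elementary substructure containing all the earlier $\M_\beta$. Replacing the new elements by unused reals gives the desired small structure.

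A machine can decide whether a real codes a small structure, whether that structure satisfies (1), and whether $\preceq$ holds between two coded structures. In each case it makes countably many decidable checks on the listed symbols and elements and the formulas built from them. So (1)--(3) form a $\Delta_1$ condition on the candidate code and the sequence $\seq{m_\beta\mid\beta<\alpha}$. Being the $L$-least solution is then $\Sigma_1$, since it adds only a quantifier bounded by the set of $<_L$-predecessors. A real lies in $C$ exactly when it occurs in some countable sequence obeying the recursion, and so $C$ is $\Sigma_1$.

By (3), the union $\M$ interprets all of $\Lang$. The elementary chain theorem, applied in the language of $\M_\alpha$ to the structures from $\M_\alpha$ onward, gives $\M_\alpha\preceq\M$. Hence $\M\models T$ by (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem.L}]
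Take $\M$ and $C$ as in Lemma \ref{Lemma.Chain}, and apply Lemma \ref{Lemma.Names} to each of the following $\Sigma_1$ relations in $x$ and $m$:
\begin{gather*}
m\in C\text{ and $m$ lists $x$ as an element,}\\
m\in C\text{ and $m$ lists $x$ as the G\"odel code of a symbol.}
\end{gather*}
Use the first bijection to rename the elements of $\M$, and the second to recode the symbols of $\Lang$. The new underlying set and the new set of codes are decidable. The old codes, and hence the kinds and arities of the symbols, are computable from the new ones, so we have a computable translation of $\Lang$.

Suppose we are given a formula with parameters, in the new notation. From each of its finitely many parameters and nonlogical symbols, compute the original element or G\"odel code, together with a code of some $\M_\alpha$ in which it occurs. These structures lie in a chain, so one of them contains all the parameters and symbols at once. Find such a structure by inspecting the lists, and evaluate the formula there. The answer is correct because $\M_\alpha\preceq\M$.

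If there are no parameters or nonlogical symbols, then we have a sentence of pure equality. Evaluate it in $\N$ if $\M$ is infinite, and in a fixed finite set of the same size as $\M$ otherwise.
\end{proof}

\section{The failure of completeness in a Cohen extension}

\begin{theorem}\label{Theorem.Cohen}
Let $g$ be a Cohen real over $V$. In $V[g]$ there is a consistent decidable theory, in a computably presented language, that has neither a computable nor a decidable model in any translation of the language, whether or not the translation is computable.
\end{theorem}

The language has a binary relation symbol $<$ and a constant symbol $c$, coded by natural numbers, and a unary predicate $U_x$, coded by $x$, for every $x\subseteq\N$. Let $\mathcal N_k$ be the structure on $\N$ with the usual order, in which each $U_x$ denotes $x$ and $c$ denotes $k$. Define
$$T_\infty=\set{\sigma\mid\mathcal N_k\models\sigma\text{ for all but finitely many }k}.$$
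Since a proof has only finitely many premises, $T_\infty$ is consistent and closed under consequence. It is also decidable. The code of a sentence $\sigma$ supplies the finitely many sets $x$ that it mentions, so a machine can evaluate $\sigma$ in each $\mathcal N_k$ and check whether the answer is eventually yes.

For $\M\models T_\infty$, let $F_\M=\set{x\subseteq\N\mid\M\models U_x(c)}$. This is a nonprincipal ultrafilter, but we need only the following property:
\begin{equation}\tag{$*$}\label{flip}
\text{if $x\mathbin{\triangle}y$ is cofinite, then exactly one of $x$ and $y$ is in $F_\M$.}
\end{equation}
It holds because $U_x(c)\leftrightarrow\neg U_y(c)$ belongs to $T_\infty$ for such $x$ and $y$.

\begin{sublemma}\label{Lemma.Definable}
If $\M\models T_\infty$ is computable or decidable in some translation of the language, then $F_\M$ is definable in set theory from a natural number.
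\end{sublemma}

\begin{proof}
The assignment of new codes to the symbols $U_x$ need not be definable, but the order lets us recover $x$ from the interpretation of $U_x$. For a subset $A$ of $\M$, let $\operatorname{tr}(A)$ be the set of $n\in\N$ such that some element of $A$ has exactly $n$ predecessors under $<^\M$. The sentence ``some element of $U_x$ has exactly $n$ predecessors'' belongs to $T_\infty$ when $n\in x$, and its negation does when $n\notin x$. So $\operatorname{tr}(U_x^\M)=x$, and
$$F_\M=\set{\operatorname{tr}(U^\M)\mid U\text{ is a unary predicate symbol and }c^\M\in U^\M}.$$
Let $e\in\N$ code the finitely many programs for $\M$ and its language. These programs define the underlying set, the set of codes of each kind and arity, and the interpretation attached to each code. In particular they define $<^\M$ and $c^\M$, since there is just one binary relation symbol and one constant symbol. The displayed equation therefore defines $F_\M$ from $e$.
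\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem.Cohen}]
Form $T_\infty$ in $V[g]$, and suppose that it has a computable or decidable model $\M$ there, in some translation. By Lemma \ref{Lemma.Definable}, we have $F_\M=\set{x\mid\Phi(x,e)}$ in $V[g]$, for a formula $\Phi$ and some $e\in\N$. Some finite initial segment $p$ of $g$ decides the statement $\Phi(\dot g,\check e)$, where $\dot g$ names the generic real. Let $h$ be obtained from $g$ by reversing every bit beyond $p$. Then $h$ is also a Cohen real over $V$ extending $p$, and $V[h]=V[g]$. Hence $\Phi(g,e)$ and $\Phi(h,e)$ have the same truth value in this model. That is, $g\in F_\M$ if and only if $h\in F_\M$, contradicting \eqref{flip}.
\end{proof}

Theorems \ref{Theorem.L} and \ref{Theorem.Cohen} together give the result of \cite{HMSW}.

\begin{corollary}
If \ZFC\ is consistent, then it neither proves nor refutes that every consistent decidable theory has a decidable model in a computable translation of its language.
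\end{corollary}

One may wonder whether Theorem \ref{Theorem.L} really requires a translation. With one further published fact, our example shows that it does.

\begin{corollary}\label{Corollary.Translation}
It is provable in \ZFC\ that $T_\infty$ has no computable or decidable model in the original presentation of its language.
\end{corollary}

\begin{proof}
For such a model $\M$, the set $F_\M$ would be decidable, since $\gcode{U_x(c)}$ is computable from $x$. Every decidable set is measurable for the coin-tossing measure \cite[Section 2]{CH11}, and so Sierpi\'nski's classical argument applies. By \eqref{flip}, the measure-preserving map $x\mapsto\N\setminus x$ exchanges $F_\M$ with its complement, so $F_\M$ has measure $1/2$. But \eqref{flip} also makes $F_\M$ invariant under finite changes, contradicting the zero-one law.
\end{proof}

\section{Future Directions}

The proofs suggest two questions that we have not settled.

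\emph{The exact hypothesis.} The infinite time computable Completeness Theorem is an assertion about programs and reals, so by Theorem \ref{Theorem.L} it holds whenever $\R\subseteq L$. By Theorem \ref{Theorem.Cohen}, it fails after a Cohen real is added to any universe. Does it fail whenever there is a nonconstructible real?

\emph{Complete theories.} Our counterexample depends on the incompleteness of $T_\infty$. Hjorth and Nies \cite{HN} found a complete Borel theory with no Borel model. Is there an equally short proof of Theorem \ref{Theorem.Cohen} using a complete theory?

\begin{thebibliography}{HMSW08}

\bibitem[CH11]{CH11}
S. Coskey and J. D. Hamkins, \emph{Infinite time decidable equivalence relation theory}, Notre Dame J. Form. Log. \textbf{52} (2011), 203--228. arXiv:0910.4616.

\bibitem[CH13]{CH13}
S. Coskey and J. D. Hamkins, \emph{Infinite time Turing machines and an application to the hierarchy of equivalence relations on the reals}, in Effective Mathematics of the Uncountable, Cambridge University Press, 2013. arXiv:1101.1864.

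\bibitem[Fef65]{Fef}
S. Feferman, \emph{Some applications of the notions of forcing and generic sets}, Fund. Math. \textbf{56} (1965), 325--345.

\bibitem[GK13]{GK}
N. Greenberg and J. F. Knight, \emph{Computable structure theory using admissible recursion theory on $\omega_1$ using admissibility}, in Effective Mathematics of the Uncountable, Cambridge University Press, 2013.

\bibitem[HL00]{HL}
J. D. Hamkins and A. Lewis, \emph{Infinite time Turing machines}, J. Symbolic Logic \textbf{65} (2000), 567--604.

\bibitem[HMSW08]{HMSW}
J. D. Hamkins, R. Miller, D. Seabold and S. Warner, \emph{Infinite time computable model theory}, in New Computational Paradigms, Springer, 2008, 521--557. Theorem numbers refer to arXiv:math/0602483.

\bibitem[HN11]{HN}
G. Hjorth and A. Nies, \emph{Borel structures and Borel theories}, J. Symbolic Logic \textbf{76} (2011), 461--476.

\bibitem[Jec03]{Jech}
T. Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.

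\bibitem[Mil89]{Mil}
A. W. Miller, \emph{Infinite combinatorics and definability}, Ann. Pure Appl. Logic \textbf{41} (1989), 179--203.

\bibitem[Vid14]{Vid}
Z. Vidny\'anszky, \emph{Transfinite inductions producing coanalytic sets}, Fund. Math. \textbf{224} (2014), 155--174. arXiv:1209.4267.

\end{thebibliography}

\end{document}
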